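\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{{\mathbb U}}
\newcommand{\Kat}{Kat\v etov}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title{Rigid Urysohn-like spaces from bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03C50, 05C63.}

\begin{abstract}
The Urysohn space is characterized among complete separable metric spaces by
its finite extension property, which also makes it homogeneous. Greb\'ik
proved that a complete metric space of density $\aleph_1$ can have this
property and no isometry other than the identity.

We give a short proof of his theorem, by running \Kat's construction with
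small complete bipartite graphs in place of points. The same proof shows that
the example can contain any prescribed metric space of density $\aleph_1$, as
Greb\'ik conjectured. We also give a direct construction of a rigid graph of
size $\aleph_1$ with the extension property of the Rado graph.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a metric space $X$ has the \emph{extension property} if it
satisfies the following condition.
\begin{itemize}
\item[(E)] Whenever $E\subseteq F$ are finite metric spaces, each isometric
embedding of $E$ into $X$ extends to an isometric embedding of $F$ into $X$.
\end{itemize}
Urysohn~\cite{Ury} showed that, up to isometry, exactly one complete separable
metric space satisfies (E). This space $\U$ is homogeneous: isometries between
its finite subsets extend to bijective isometries of $\U$. Among countable
graphs the same role is played by the Rado graph.

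Without separability, (E) is compatible with being \emph{rigid}, that is, with
having no bijective self-isometry except the identity. Bielas~\cite{Bie}
constructed rigid complete spaces which satisfy even stronger extension
properties and have density above the continuum. Greb\'ik
\cite[Theorem~4.16]{Gre} then found a rigid complete space with (E) of the
least possible density, $\aleph_1$, and also a rigid graph of size $\aleph_1$
with the extension property of the Rado graph \cite[Theorem~3.4]{Gre}. His
metric space is the union of a chain of copies of $\U$. Over each copy he adds
a sequence of generic points, obtained from auxiliary Fra\"\i ss\'e limits and
arranged to separate pairs of old points. He shows that these points are
recognizable from their types over that copy, and uses the fact that an
isometry preserves a closed unbounded set of members of the chain.

The purpose of this note is to give a simpler proof. We realize finite
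one-point extensions one after another, as usual, except that each new point
is replaced by a small copy of the complete bipartite graph
$K_{\aleph_0,\aleph_1}$, with an edge length that has not been used before.
It turns out that, in the completion, every isometric image of one of these
copies meets that copy, unless it meets the space from which we started. Since
every ball contains one of the copies, rigidity follows. No generic types,
separation of pairs or closed unbounded sets are needed, and the starting
space is arbitrary. Thus we prove, in ZFC, that \emph{every metric space of
density at most $\aleph_1$ embeds into a rigid complete metric space of density
$\aleph_1$ satisfying} (E). This is Conjecture~5.1 of~\cite{Gre}, of which we
know no earlier proof.

Several ingredients come from earlier work. Finitely supported extensions are
due to \Kat~\cite{Kat}. Marking points by attaching distinguishable discrete
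spaces, and controlling the middle points of equilateral sets, are ideas of
Bielas~\cite{Bie}, whose markers differ in cardinality. Distinct real numbers
are used as labels in~\cite{Gre}, and our Lemma~\ref{middle} is a version of
the observation in \cite[Lemmas~4.9 and~4.10]{Gre} that a finitely supported
point cannot be the middle point of a large equilateral set. What is new is the
choice of marker, which can be recognized in the final space without reference
to a chain.

Section~\ref{s:kat} contains standard facts, with proofs.
Section~\ref{s:rado} treats graphs and is independent of the rest. The main
theorem is proved in Section~\ref{s:ury}.

\section{\Kat\ maps and the extension property}\label{s:kat}

All embeddings of metric spaces are isometric, and all metrics are denoted
by $d$.

\begin{definition}
A metric space is \emph{Urysohn-like} if it is complete, has density
$\aleph_1$ and satisfies (E).
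\end{definition}

A \emph{\Kat\ map} on a metric space $F$ is a function
$g\colon F\to[0,\infty)$ such that
\begin{equation}\label{kat}
|g(s)-g(t)|\le d(s,t)\le g(s)+g(t)\qquad(s,t\in F).
\end{equation}
If $F\subseteq X$, a point $y\in X$ \emph{realizes} $g$ when $d(y,s)=g(s)$ for
all $s\in F$. Adding points one at a time, we see that a nonempty space
satisfies (E) as soon as it realizes all \Kat\ maps on its nonempty finite
subsets. For such a subset $F$, the triangle inequality shows that
\[
\hat g(x)=\min_{s\in F}\bigl(g(s)+d(s,x)\bigr)
\]
is a \Kat\ map on $X$ extending $g$. We call $g$ \emph{rational} if its domain
is finite and nonempty and its values are positive rationals. The distances in
the domain need not be rational.

The following lemma is a standard form of Urysohn's theorem that (E) passes to
completions; see~\cite{Ury,Mel}.

\begin{lemma}\label{completion}
Let $D$ be a nonempty metric space which realizes every rational \Kat\ map on
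a subset of $D$. Then its completion $X$ satisfies {\rm(E)}.
\end{lemma}

\begin{proof}
Let $g$ be a \Kat\ map on a nonempty finite set $F\subseteq X$, and put
\[
e(y)=\max_{s\in F}|d(y,s)-g(s)|\qquad(y\in X).
\]
We show first that $\inf e=0$. Given $\eps>0$, choose a finite $F'\subseteq D$
with $d(s,F')<\eps$ for all $s\in F$. If $c>\operatorname{diam}F'$ and
$0<\theta<1$, then $(1-\theta)\hat g+\theta c$ is positive and satisfies
\eqref{kat} strictly for distinct points of $F'$. Taking $\theta$ small and
perturbing the values, we get a rational \Kat\ map on $F'$ within $\eps$ of
$\hat g$. As $\hat g$ is $1$-Lipschitz, a point $y$ realizing this map has
$e(y)<3\eps$.

Next, for $y\in X$ and $s,t\in F$ we have
\[
|d(y,t)-g(t)|\le d(y,s)+|d(s,t)-g(t)|\le d(y,s)+g(s).
\]
Hence $|d(y,s)-g(s)|\le e(y)\le d(y,s)+g(s)$, which says that giving $y$ the
value $e(y)$ extends $g$ to a \Kat\ map on $F\cup\{y\}$. Applying the first
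paragraph to these extensions, we find successively points $y_n$ with
$e(y_n)<2^{-n}$ and $d(y_n,y_{n+1})<e(y_n)+2^{-n-1}$. They form a Cauchy
sequence whose limit realizes $g$.
\end{proof}

In~\cite{Gre}, Urysohn-like spaces are defined as colimits of continuous
$\omega_1$-chains of copies of $\U$. Every space which is Urysohn-like in our
sense has this form. Indeed, by closing off one obtains a continuous increasing
$\omega_1$-chain of countable subsets, with dense union, each of which
satisfies the hypothesis of Lemma~\ref{completion}. Their closures are copies
of $\U$.

\section{The Rado graph}\label{s:rado}

\begin{definition}
A graph of cardinality $\aleph_1$ is \emph{Rado-like} if for any disjoint
finite sets of vertices $P,Q$, some vertex outside $P\cup Q$ is adjacent to
every vertex of $P$ and to no vertex of $Q$.
\end{definition}

Countably many vertices can witness all these requirements, by the classical
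interval argument for the separability of $\{0,1\}^{\mathbb R}$. A related use
of independent families to obtain rigidity appears in~\cite{LS}.

\begin{theorem}[\cite{Gre}]
Some Rado-like graph has no nontrivial automorphism.
\end{theorem}

\begin{proof}
For $S\subseteq\{2,3,\dots\}$, take the infinite path $0,1,2,\dots$ and attach
a new leaf to each $n\in S$. In this tree $0$ is the only leaf with a neighbour
of degree two, and only one infinite path starts at $0$. So these trees are
rigid and pairwise non-isomorphic, and the disjoint union $H$ of $\aleph_1$ of
them is rigid. Identify the vertices of $H$ with a subset of
$\mathbb R\setminus\omega$ that has $\aleph_1$ points in every nonempty open
interval.

Let $(U_n)_{n<\omega}$ list, without repetition, the nonempty finite unions of
intervals $[p,q)$ with rational endpoints. Add the natural numbers to $H$ as
new vertices, joining $n$ to $v\in H\cup\{0,\dots,n-1\}$ exactly when
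$v\in U_n$. For disjoint finite $P,Q$, infinitely many $U_n$ contain $P$ and
miss $Q$, and any sufficiently large such $n$ is the required vertex. So the
graph is Rado-like.

The vertices of countable degree are exactly those of $H$. An automorphism
therefore preserves $H$, and so fixes it pointwise. It also fixes each $n$,
because the neighbourhoods $U_n\cap H$ are pairwise distinct.
\end{proof}

\section{The Urysohn space}\label{s:ury}

\begin{definition}
For $r>0$, an \emph{$r$-block} is a metric space partitioned into two
\emph{sides}, of cardinalities $\aleph_0$ and $\aleph_1$, in which points of
opposite sides are at distance $r$ and distinct points of the same side are at
distance $2r$.
\end{definition}

Fix a nonempty metric space $M$ with $|M|\le\aleph_1$. Let $K_\alpha$,
$\alpha<\omega_1$, be sets of size $\aleph_1$, disjoint from each other and
from $M$, and put
\[
D_\alpha=M\cup\bigcup_{\beta<\alpha}K_\beta,\qquad D=D_{\omega_1}.
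\]
Let $g_\alpha\colon F_\alpha\to\mathbb Q_{>0}$, $\alpha<\omega_1$, list all
functions from nonempty finite subsets of $D$ to the positive rationals, each
of them $\aleph_1$ times.

We extend the metric of $M$ to $D$ by recursion, taking unions at limit steps.
Suppose it is defined on $D_\alpha$. If $g_\alpha$ is not a \Kat\ map on a
subset of $D_\alpha$, replace it by any rational \Kat\ map on a subset of
$D_\alpha$, keeping the notation $g_\alpha,F_\alpha$. Choose a real number
$r_\alpha\in(0,\min g_\alpha]$ different from the countably many $r_\beta$,
$\beta<\alpha$. Make $K_\alpha$ an $r_\alpha$-block and set
\[
d(y,x)=\hat g_\alpha(x)\qquad(y\in K_\alpha,\ x\in D_\alpha).
\]
This is a metric on $D_{\alpha+1}$. A triangle with two vertices in $D_\alpha$
is covered by \eqref{kat}. A triangle with two vertices in $K_\alpha$ and a
third vertex $x\in D_\alpha$ is isosceles, with base at most
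$2r_\alpha\le2\hat g_\alpha(x)$.

Let $X$ be the completion of $D$; closures below are taken in $X$. Every
rational \Kat\ map on a subset of $D$ is some $g_\alpha$, and is then realized
by all points of $K_\alpha$. So $X$ satisfies (E) by Lemma~\ref{completion}.
Its density is $\aleph_1$, since $|D|=\aleph_1$ and a block is not separable.
Thus $X$ is Urysohn-like. By construction and continuity,
\begin{equation}\label{support}
d(y,x)=\min_{s\in F_\alpha}\bigl(d(y,s)+d(s,x)\bigr)
\qquad(y\in K_\alpha,\ x\in\cl{D_\alpha}).
\end{equation}

Our task is to locate the blocks in $X$. The first lemma says that once the
countable side of a block is present, no point of the other side can be added
later.

\begin{lemma}\label{middle}
Let $\gamma<\omega_1$ and $r>0$, and let $A\subseteq\cl{D_\gamma}$ be an
infinite set whose points are at mutual distance $2r$. If $z\in X$ is at
distance $r$ from every point of $A$, then $z\in\cl{D_\gamma}$.
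\end{lemma}

\begin{proof}
We claim that every $y\in D$ satisfies
\begin{equation}\label{far}
d(y,a)\ge r+d(y,D_\gamma)\quad\text{for all but finitely many }a\in A.
\end{equation}
This holds for $y\in D_\gamma$, since at most one point of $A$ is at distance
less than $r$ from $y$. Proceeding by induction, let $y\in K_\alpha$ with
$\alpha\ge\gamma$, and assume the claim for the points of $D_\alpha$. As
$F_\alpha\subseteq D_\alpha$ is finite, \eqref{support} gives, for all but
finitely many $a\in A$,
\[
d(y,a)\ge\min_{s\in F_\alpha}\bigl(d(y,s)+r+d(s,D_\gamma)\bigr)
\ge r+d(y,D_\gamma).
\]
This proves \eqref{far}. On the other hand, $d(y,a)\le d(y,z)+r$ for all
$a\in A$. Hence $d(y,D_\gamma)\le d(y,z)$ for every $y\in D$, and we let $y$
tend to $z$.
\end{proof}

The second lemma says that completing a countable union of blocks adds little.

\begin{lemma}\label{separable}
For $\gamma<\omega_1$, the set $\cl{D_\gamma}\setminus(\cl M\cup D_\gamma)$ is
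separable.
\end{lemma}

\begin{proof}
Let $z$ belong to this set and let $0<\eps<d(z,M)$. Blocks are uniformly
discrete, hence closed, so the open $\eps$-ball around $z$ meets at least two
of the blocks in $D_\gamma$. Say it contains $x\in K_\alpha$ and
$y\in K_\beta$, where $\alpha<\beta<\gamma$. By \eqref{support},
$d(y,F_\beta)\le d(y,x)<2\eps$, and so $d(z,F_\beta)<3\eps$. Thus $z$ lies in
the closure of the countable set $\bigcup_{\beta<\gamma}F_\beta$.
\end{proof}

\begin{lemma}\label{blocks}
For $\alpha<\omega_1$, every $r_\alpha$-block in $X$ meets
$K_\alpha\cup\cl M$.
\end{lemma}

\begin{proof}
Let $A$ be the countable side of the block and $B$ the uncountable side, and
suppose that $B$ misses $\cl M$. Each point of $A$ is the limit of a sequence
from $D$, so $A\subseteq\cl{D_\gamma}$ for some $\gamma<\omega_1$. By
Lemma~\ref{middle}, $B\subseteq\cl{D_\gamma}$. Since $B$ is uniformly discrete,
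Lemma~\ref{separable} shows that all but countably many of its points lie in
$\bigcup_{\beta<\gamma}K_\beta$. Two of them therefore lie on the same side of
one $K_\beta$. Their distance is $2r_\alpha=2r_\beta$, so $\beta=\alpha$.
\end{proof}

\begin{theorem}\label{main}
Every metric space of density at most $\aleph_1$ embeds into a rigid
Urysohn-like space. In particular, rigid Urysohn-like spaces exist.
\end{theorem}

\begin{proof}
We may assume that the given space is nonempty. Let $M$ be a dense subset of
it of size at most $\aleph_1$, and build $X$ as above. The given space embeds
into $\cl M\subseteq X$. We claim that every embedding $f\colon X\to X$
satisfies
\begin{equation}\label{fixed}
f(x)=x\quad\text{or}\quad f(x)\in\cl M\qquad(x\in X).
\end{equation}
The set of $x$ with this property is closed, so it suffices to consider
$x\in D$. For each rational $q>0$ there is a block $K_\alpha$ all of whose
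points are at distance $q$ from $x$. Its image $f[K_\alpha]$ is an
$r_\alpha$-block, all of whose points are at distance $q$ from $f(x)$. By
Lemma~\ref{blocks}, one of these points is in $K_\alpha\cup\cl M$. Hence
$d(f(x),x)\le2q$ or $d(f(x),M)\le q$. Letting $q\to0$ proves \eqref{fixed}.

If $f$ is onto, then \eqref{fixed} shows that $f$ fixes every point outside
$\cl M$. This includes all points of the blocks $K_\alpha$, because
$d(K_\alpha,M)\ge r_\alpha$. As we have just seen, these points come
arbitrarily close to every $x\in D$, so they are dense in $X$. Therefore $f$ is
the identity.
\end{proof}

\section{Final remarks}

When $M$ is a single point, the proof gives more than rigidity: the identity is
the only embedding of $X$ into itself, surjective or not. Indeed, by
\eqref{fixed} an embedding moves at most one point, and $X$ has no isolated
points.

Theorem~\ref{main} also yields the consequence of the conjecture pointed out
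in~\cite{Gre}: if some metric space of density $\aleph_1$ is universal for
that density, then so is some rigid Urysohn-like space.

The question from~\cite{Gre} about a rigid analogue of the Gurarij space is
left untouched. Our argument uses the fact that a path leaving a block towards
the older points passes through a finite set, as in \eqref{support}, and this
has no direct counterpart in a normed space.

\end{document}
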